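\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\E}{\mathcal{E}}

\title{Sharp estimates of strong unique continuation for wave equations with coefficients analytic in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study second order hyperbolic equations whose coefficients are analytic in time. In the space variables the principal part is Lipschitz and the lower order terms are bounded. We prove that a solution which is flat on a segment $\{0\}\times J$ vanishes in the whole timelike envelope of the segment. This answers a question of Vessella. The result follows from a logarithmic estimate which is optimal both in the size of the error and in the radius of the observation ball. For the equation $q(x)\partial_t^2u-\operatorname{div}(A(x)\nabla_xu)=0$ with $H^2$ data, the known exponent $1/6$ is replaced by the best possible exponent $2$, at the interior and at the boundary.
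\end{abstract}

\section{Introduction}

This paper concerns strong unique continuation for the hyperbolic operator
\begin{equation}\label{P}
Pu=\sum_{j,k=0}^n\partial_j\big(g^{jk}(x,t)\partial_ku\big)+\sum_{j=0}^nb^j(x,t)\partial_ju+a(x,t)u,
\end{equation}
where $\partial_0=\partial_t$ and $\partial_j=\partial_{x_j}$ for $j\ge1$. Let $J=(-T,T)$. One says that $P$ has the strong unique continuation property if every solution of $Pu=0$ such that
\begin{equation}\label{flat}
\|u\|_{L^2(B_r\times J)}=O(r^N)\quad\text{as }r\to0,\text{ for every }N,
\end{equation}
vanishes near $\{0\}\times J$.

The property was established by Masuda \cite{Ma} for $J=\R$, by Baouendi and Zachmanoglou \cite{BZ} for analytic coefficients, and by Lebeau \cite{Le} for time independent coefficients without damping. Vessella \cite{Ve1} made Lebeau's theorem quantitative. He proved that a solution of
\begin{equation}\label{static}
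q(x)\partial_t^2u-\operatorname{div}(A(x)\nabla_xu)=0
\end{equation}
with $\|u(\cdot,0)\|_{H^2(B_1)}\le1$, and of size $\varepsilon$ on $B_r\times J$, satisfies
\begin{equation}\label{old}
\|u(\cdot,0)\|_{L^2(B_{s_0})}\le C\left(\frac{\log(1/r)}{\log(1/\varepsilon)}\right)^{1/6}
\end{equation}
for a small $s_0$. Robin boundary conditions are treated in \cite{SV}. In \cite{Ve2} a time independent damping is allowed, and any exponent below $1/4$ is obtained when $u$ and $\partial_tu$ are bounded in $L^\infty_tL^2_x$. That paper asks whether strong unique continuation holds for coefficients that are analytic in $t$ but not in $x$. It records the question as open even for $\partial_t^2u+a(x,t)\partial_tu-\Delta u=0$.

More is known when the radius $r$ is fixed. Uniqueness in the optimal region, for coefficients analytic in time, is due to Tataru \cite{Ta}, Robbiano and Zuily \cite{RZ} and H\"ormander \cite{Ho2}. See \cite{St} for its formulation with timelike envelopes, and \cite{HL} for time independent Lipschitz metrics. Under an $H^1$ bound, Bosi, Kurylev and Lassas \cite{BKL} obtained logarithmic stability with any exponent below $1$ for time independent $C^1$ metrics. Laurent and L\'eautaud \cite{LL1} reached the optimal exponent $1$ for smooth coefficients. These results do not give the dependence on $r$. In \cite{LL2} a factor $\log(1/r)$ is shown to be unavoidable, and the matching upper bound is proved for sums of eigenfunctions.

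We answer the question of \cite{Ve2} affirmatively, with the optimal estimate. In simplified form (see Theorem \ref{main}), if $Pu=0$, $\|u\|_{H^s}\le1$ for some $s\ge1$, and $\|u\|_{L^2(B_r\times J)}\le\varepsilon$, then
\begin{equation}\label{new}
\|u\|_{L^2(K)}\le C\left(\frac{\log(1/r)}{\log(1/\varepsilon)}\right)^{s}
\end{equation}
for every compact subset $K$ of the timelike envelope of $\{0\}\times J$. For \eqref{static} the envelope is the full double cone, and \eqref{old} holds with exponent $2$. All coefficients may depend on time, and the principal ones need only be Lipschitz in $x$. At this regularity \eqref{new} appears to be new even for fixed $r$.

Several ideas in the proof are borrowed. As in \cite{Bo,Le,Ve1,Ve2}, we pass to an elliptic equation in variables $(x,y)$ whose right-hand side vanishes to high order at $y=0$. We then use a Carleman estimate with a singular convex weight, of the kind proved in \cite{Ho1}. The Gaussian transform in Subsection \ref{across} comes from \cite{Ro}, and the complex analytic step there is a form of the maximum principle argument of \cite{Ta}. The idea of propagating only the low time frequencies is due to Tataru and was developed in \cite{LL1}.

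Two further devices handle the dependence on time. First, we let the elliptic solution take values in a weighted Bergman space. Multiplication by $t$ then becomes an almost normal operator, and a scalar Carleman estimate suffices. Second, the resulting elliptic operators have complex principal part at the origin, and strong unique continuation fails for such operators in general \cite{Al}. We therefore pass from the radius $\rho$ only to the radius $\sqrt\rho$, on time intervals of length about $|\log\rho|^{-4}$, and check that the successive losses are summable.

The results are stated in Section \ref{results} and proved in Section \ref{proofs}. Section \ref{remarks} shows that they are sharp.

\section{The main results}\label{results}
\subsection{Notation and definitions}

Let $n\ge2$. We write $B_r$ and $\tB_r$ for the balls of radius $r$ centered at $0$ in $\R^n$ and $\R^{n+1}$. Let $\Omega\supset B_1$ be a bounded domain and $Q=\Omega\times J$. Functions are complex valued, and equations are understood in the weak sense.

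Fix $\lambda,\Lambda,\sigma>0$ and put $J_\sigma=\{z\in\mathbb C:\operatorname{dist}(z,J)<\sigma\}$. The operator \eqref{P} is \emph{admissible} if the following two conditions hold.
\begin{itemize}
\item[(A1)] On $Q$ the matrix $g=(g^{jk})$ is real and symmetric, $g^{00}\le-\lambda$, and $\sum_{j,k\ge1}g^{jk}\xi_j\xi_k\ge\lambda|\xi|^2$ for $\xi\in\R^n$.
\item[(A2)] The coefficients extend to measurable functions on $\Omega\times J_\sigma$, holomorphic in $z$ and bounded by $\Lambda$, and $|g(x,z)-g(x',z)|\le\Lambda|x-x'|$.
\end{itemize}
A vector $\mathsf v$ is \emph{timelike} if $g^{-1}\mathsf v\cdot\mathsf v<0$. By (A1), $\partial_t$ is timelike. A covector $\xi$ is \emph{spacelike} if $g\xi\cdot\xi>0$. A nonzero covector that annihilates a timelike vector is spacelike.

Consider numbers $T'<T$ and continuous maps $(\beta,t)\mapsto\gamma_\beta(t)$ from $[0,1]\times[-T',T']$ to $\Omega$ such that $\gamma_0\equiv0$, $\gamma_\beta(\pm T')=0$, and each curve $t\mapsto(\gamma_\beta(t),t)$ is $C^1$ with timelike tangent. The \emph{timelike envelope} $\E=\E(g)$ is the union of all these curves. It is open, because a small $C^1$ perturbation of a timelike curve is timelike.

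For the principal part in \eqref{static} one has
\begin{equation}\label{cone}
\E=\{(x,t)\in Q:\ |t|+d(x)<T\},
\end{equation}
where $d(x)$ is the distance from $0$ to $x$ in $\Omega$ for the metric $qA^{-1}$. Indeed, timelike curves are those of speed less than $1$ in this metric, which gives one inclusion. Conversely, let $\Gamma:[0,l]\to\Omega$ be a $C^1$ path of unit speed from $0$ to $x_0$, with $l+|t_0|<T'<T$. Choose a $C^1$ function $f:[-T',T']\to[0,l]$ with $f(\pm T')=0$, $f(t_0)=l$ and $|f'|<1$. Then $\gamma_\beta=\Gamma(\beta f)$ shows that $(x_0,t_0)\in\E$.

The letters $C$ and $c$ denote positive constants that may change from line to line.

\subsection{Statements of the main results}

\begin{theo}[\textbf{estimate at the interior}]\label{main}
Let $P$ be admissible, let $K\subset\E$ be compact, and let $s\ge1$. There is a constant $C$ with the following property. Suppose that $0<r\le1/2$, $0<\varepsilon<H$ and
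\[
\|u\|_{H^1(Q)}\le H,\qquad \|u\|_{L^2(B_r\times J)}+\|Pu\|_{L^2(Q)}\le\varepsilon ,
\]
and put
\begin{equation}\label{N}
N=\frac{\log(H/\varepsilon)}{\log(1/r)}.
\end{equation}
\begin{itemize}
\item[(a)] If $\|u\|_{H^s(J;L^2(\Omega))}\le H$, then $\|u\|_{L^2(K)}\le CHN^{-s}$.
\item[(b)] If $s$ is an integer and $\sup_t\|\partial_t^ju(\cdot,t)\|_{L^2(\Omega)}\le H$ for $0\le j\le s$, then $\sup_t\|u(\cdot,t)\|_{L^2(K_t)}\le CHN^{-s}$, where $K_t=\{x:(x,t)\in K\}$.
\end{itemize}
The constant depends only on $\Omega,T,\lambda,\Lambda,\sigma,s,K$ and $g$. It can be taken the same for all $g$ in any set of admissible matrices that is closed under uniform convergence on $Q$ and whose members satisfy $K\subset\E(g)$.
\end{theo}

Taking $s=1$ and letting $r\to0$, we obtain the following.

\begin{cor}[\textbf{strong unique continuation}]\label{sucp}
Let $P$ be admissible. If $u\in H^1(Q)$ satisfies $Pu=0$ and \eqref{flat}, then $u=0$ in $\E$.
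\end{cor}

The next statement has the hypotheses of \cite[Theorem 2.1]{Ve1}, scaled to the unit ball. Only $u(\cdot,0)$ is bounded a priori.

\begin{cor}\label{slice}
Let $0<\lambda\le1$. Let $q(x)$ and the real symmetric matrix $A(x)$ be $\Lambda$-Lipschitz on $\R^n$, with $\lambda\le q\le\lambda^{-1}$ and $\lambda I\le A\le\lambda^{-1}I$. Let $u\in\bigcap_{j=0}^2C^j([-\lambda,\lambda];H^{2-j}(B_1))$ solve \eqref{static}. Suppose that $0<r\le1/2$ and
\[
\|u(\cdot,0)\|_{H^2(B_1)}\le H,\qquad\sup_{|t|<\lambda}\|u(\cdot,t)\|_{L^2(B_r)}\le\varepsilon,\qquad0<\varepsilon<H.
\]
Then, for every $s_0<\lambda^2$,
\[
\|u(\cdot,0)\|_{L^2(B_{s_0})}\le CH\left(\frac{\log(1/r)}{\log(H/\varepsilon)}\right)^2,
\]
where $C$ depends only on $n,\lambda,\Lambda,s_0$.
\end{cor}

For the boundary estimate, let $\phi\in C^{1,1}(\R^{n-1})$ with $\phi(0)=0$ and $\nabla\phi(0)=0$. Put $D_\rho=\{x\in B_\rho:x_n>\phi(x_1,\dots,x_{n-1})\}$.

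\begin{theo}[\textbf{estimate at the boundary}]\label{bdry}
Let $P$ satisfy (A1) and (A2) on $D_1\times J$. Assume that $g^{0j}=0$ for $j\ge1$ and that $A=(g^{jk})_{j,k\ge1}$ does not depend on $t$. Consider functions $u$ that satisfy the homogeneous Dirichlet or conormal condition on the graph of $\phi$. There is $s_0>0$ such that:
\begin{itemize}
\item[(i)] parts (a) and (b) of Theorem \ref{main} hold with $D_1$, $D_r$, $D_{s_0}\times(-T/2,T/2)$ in place of $\Omega$, $B_r$, $K$;
\item[(ii)] for equation \eqref{static}, Corollary \ref{slice} holds with $D_1,D_r,D_{s_0}$ in place of $B_1,B_r,B_{s_0}$.
\end{itemize}
The constants depend only on $n,T,\lambda,\Lambda,\sigma,s$ and $\|\phi\|_{C^{1,1}}$.
\end{theo}

\section{Proof of the main results}\label{proofs}

\subsection{A Carleman estimate}

For $X\in\R^{n+1}$, $0<\alpha\le1$ and $\tau\ge2$, put
\[
\ell=\log|X|,\qquad\varphi=\tau\Big(-\ell+\frac\alpha2\ell^2\Big),\qquad\|v\|_\varphi^2=\int|v|^2e^{2\varphi}|X|^{-2}dX.
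\]

\begin{lem}\label{carl}
There are $c_0,C>0$, depending only on $n$, with the following property. Let $G$ be an open subset of $\{|\ell|<1/(2\alpha)\}$. Let $\mathcal P=\Delta+\sum e^{jk}\partial_j\partial_k$ have complex Lipschitz coefficients with $|e|+|X||\nabla e|\le c_0\alpha$ in $G$. Then every $v\in H^2$ with compact support in $G$ satisfies
\begin{equation}\label{C}
\frac\alpha\tau\sum_{j=0}^2\tau^{4-2j}\big\||X|^jD^jv\big\|_\varphi^2\le C\big\||X|^2\mathcal Pv\big\|_\varphi^2 .
\end{equation}
\end{lem}

\begin{proof}
We may assume that $v$ is smooth. We work in $L^2(\R_\ell\times S^n)$ with $w=|X|^{(n-1)/2}e^\varphi v$. Put $h=\tau(1-\alpha\ell)$, so that $\tau/2\le h\le3\tau/2$ in $G$. Then $|X|^{(n+3)/2}e^\varphi\mathcal Pv=\mathcal Lw$, where $\mathcal L=\mathcal L_0+\mathcal L_1$,
\[
\mathcal L_0=(\partial_\ell+h)^2+\Delta_{S^n}-(n-1)^2/4,
\]
and $\mathcal L_1$ comes from the $e^{jk}$. The skew part of $\mathcal L_0$ is $2h\partial_\ell-\alpha\tau$. Its commutator with the symmetric part is given by
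\[
[\partial_\ell^2+h^2,\,2h\partial_\ell-\alpha\tau]=4\alpha\tau(h^2-\partial_\ell^2).
\]
Hence
\begin{equation}\label{comm}
\|\mathcal L_0w\|^2-\|\mathcal L_0^*w\|^2\ge8\alpha\tau\|hw\|^2\ge2\alpha\tau^3\|w\|^2 .
\end{equation}

Let $Z,Z'$ range over the symmetric operators $h$, $-i\partial_\ell$ and $-i(X_j\partial_k-X_k\partial_j)$. Their commutators are combinations of the same operators with bounded coefficients. Put $\|w\|_1=\sum\|Zw\|$ and $\|w\|_2=\sum\|ZZ'w\|$, so that $\tau\|w\|_1\le2\|w\|_2$. For a Lipschitz function $b$ we claim that
\begin{equation}\label{swap}
\big|\langle bZ_1Z_2w,Z_3Z_4w\rangle-\langle bZ_3Z_4w,Z_1Z_2w\rangle\big|\le C\|b\|_{W^{1,\infty}}\|w\|_1\|w\|_2 .
\end{equation}
To see this, move $Z_1$ to the right, commute it with $Z_3$, and move $Z_3$ to the left. This gives $\langle bZ_3Z_2w,Z_1Z_4w\rangle$. Commute the two factors on each side and repeat with $Z_2$ and $Z_4$. Each error contains one derivative of $b$ or one commutator, so it is bounded as claimed.

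Up to remainders bounded by $C\|w\|_1$, we have $\mathcal L_0=\sum a_{ZZ'}ZZ'$ and $\mathcal L_0^*=\sum\overline{a_{ZZ'}}ZZ'$ with constant coefficients. Up to a remainder bounded by $Cc_0\alpha\|w\|_1$, we have $\mathcal L_1=\sum e_{ZZ'}ZZ'$, where the $e_{ZZ'}$ are $O(c_0\alpha)$ in $W^{1,\infty}$ on the cylinder. Let $\mathcal L^\sharp=\mathcal L_0^*+\sum\overline{e_{ZZ'}}ZZ'$. Expand $\|\mathcal Lw\|^2-\|\mathcal L^\sharp w\|^2$, and apply \eqref{swap} to the terms that contain some $e_{ZZ'}$. Together with \eqref{comm} this gives
\[
\|\mathcal Lw\|^2\ge2\alpha\tau^3\|w\|^2-Cc_0\alpha\tau^{-1}\|w\|_2^2 .
\]
The $H^2$ estimate for the Laplacian of the cylinder and interpolation give $\|w\|_2\le C(\|\mathcal Lw\|+\tau^2\|w\|)$ when $c_0$ is small. The last two inequalities imply $\alpha\tau^{-1}\|w\|_2^2\le C\|\mathcal Lw\|^2$ for small $c_0$, and \eqref{C} follows.
\end{proof}

\subsection{Reduction to an elliptic system}

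Let $0<\eta\le1/100$. We call $P$ \emph{$\eta$-flat} if
\[
P=\Delta_x-\partial_t^2+\sum\partial_j(e^{jk}\partial_k)+\sum b^j\partial_j+a,
\]
where the coefficients are defined for $|x|<10$ and $|z|<3/\eta$, are holomorphic in $z$, and satisfy $|e|,|\nabla_xe|,|b|,|a|\le\eta$.

Let $P$ be admissible and $p=(x_0,t_0)\in Q$. Choose an orthonormal basis for $g(p)^{-1}$ whose timelike vector is a multiple of $\partial_t$, and dilate it by $\delta$. This gives \emph{normal coordinates} $(x',t')$ at $p$:
\begin{equation}\label{normal}
x=x_0+\delta Bx',\qquad t=t_0+\delta\theta t'+\delta\,\mathsf b\cdot x' .
\end{equation}
Here $B^{\pm1}$, $\theta^{\pm1}$ and $\mathsf b$ are bounded in terms of $n,\lambda,\Lambda$. We are free to rotate $x'$ and to reverse $t'$. Since $x$ does not depend on $t'$, analyticity in time is preserved. In these coordinates $\delta^2P$ is $\eta$-flat if $\delta\le c\eta^2$ and $\delta\le c\operatorname{dist}(p,\partial Q)$. Indeed, $|e|\le C\delta/\eta$, and the other quantities are $O(\delta)$. The same holds, in the same coordinates, for any admissible operator whose principal matrix is within $c\eta$ of $g$ on $Q$.

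For $\tau\ge2$, let $\mathcal B$ be the space of holomorphic functions on the unit disc that are square integrable for the probability measure
\[
d\mathsf m=\frac{\tau-1}{\pi}(1-|w|^2)^{\tau-2}\,dA(w).
\]
The normalized monomials $f_j$ form an orthonormal basis, and $|f(0)|\le\|f\|$ for $f\in\mathcal B$. Let $M$ be multiplication by $w$ and $S=M^*$, so that $\|S\|\le1$. The reproducing kernels
\[
k_\zeta(w)=(1-\eta\zeta w)^{-\tau}=\sum_jf_j(\eta\zeta)f_j(w)
\]
satisfy
\begin{equation}\label{ker}
Sk_\zeta=\eta\zeta k_\zeta,\qquad\|k_\zeta\|=(1-\eta^2|\zeta|^2)^{-\tau/2}\le e^{C\eta^2\tau}\quad\text{for }|\zeta|\le20 .
\end{equation}
Since $Mf_j=\big(\frac{j+1}{j+\tau}\big)^{1/2}f_{j+1}$, the operator $M^*M-MM^*$ is diagonal with entries $\frac{\tau-1}{(j+\tau)(j+\tau-1)}\le\frac1\tau$. Moreover $Sf$ is the orthogonal projection of $\bar wf$ onto $\mathcal B$. Thus
\[
\|\bar wf-Sf\|^2_{L^2(\mathsf m)}=\|Mf\|^2-\|Sf\|^2\le\tau^{-1}\|f\|^2,
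\]
and by telescoping,
\begin{equation}\label{hankel}
\|\bar w^jf-S^jf\|_{L^2(\mathsf m)}\le j\tau^{-1/2}\|f\|,\qquad f\in\mathcal B .
\end{equation}

Now let $P$ be $\eta$-flat, and let $u\in H^1(B_{10}\times(-10,10))$ with $Pu\in L^2$. Put
\[
m(x)=\|(u,\nabla_{x,t}u)(x,\cdot)\|_{L^2(-10,10)},\qquad m_0(x)=\|Pu(x,\cdot)\|_{L^2(-10,10)}.
\]
Let $\Psi(t,y)$, $|y|\le2$, be a $C^2$ function with values in a separable Hilbert space $\mathcal H$, vanishing for $|t|\ge8$. For $X=(x,y)\in\tB_2$ define
\begin{equation}\label{V}
V(X)=\int u(x,t)\,\Psi(t,y)\otimes k_{t+iy}\,dt\in\mathcal H\otimes\mathcal B .
\end{equation}
Put $\mathcal D=\partial_y-i\partial_t$. This operator annihilates holomorphic functions of $t+iy$.

\begin{prop}\label{system}
Let $\eta$ be small in terms of $n$. There is an operator
\[
\mathbf P=\Delta_X+\sum\partial_j(\mathbf e^{jk}\partial_k)+\sum\mathbf b^j\partial_j+\mathbf a\quad\text{in }\tB_2,
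\]
where $\mathbf e,\nabla\mathbf e,\mathbf b,\mathbf a$ are operators on $\mathcal B$ of norm at most $C\eta$, such that the following holds with constants depending only on $n$.
\begin{itemize}
\item[(i)] $V\in H^2_{loc}(\tB_2)$, and $F=\mathbf PV$ satisfies
\[
\|F(X)\|\le Ce^{C\eta^2\tau}\sup_t\Big(m(x)\big(\|\mathcal D\Psi\|+\|\partial_y\mathcal D\Psi\|\big)+m_0(x)\|\Psi\|\Big).
\]
\item[(ii)] For concentric balls $G'\subset G\subset\tB_2$ of radii $\rho$ and $2\rho$,
\[
\rho\|\nabla V\|_{L^2(G')}\le C\|V\|_{L^2(G)}+C\rho^2\|F\|_{L^2(G)} .
\]
\item[(iii)] If $\eta\le c\alpha$, then \eqref{C} holds with $\mathbf P$ in place of $\mathcal P$, for $\mathcal H\otimes\mathcal B$-valued functions compactly supported in $\tB_2\cap\{|\ell|<1/(2\alpha)\}$. This remains true if $|X|$ is replaced by $|X+e_1|$ in \eqref{C} and in the definitions of $\ell$ and $\|\cdot\|_\varphi$.
\end{itemize}
\end{prop}

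\begin{proof}
Write $V=\mathcal Tu$, and define $\mathcal R$ in the same way with $\mathcal D\Psi$ in place of $\Psi$. Put $\widetilde\partial_0=i\partial_y$ and $\widetilde\partial_j=\partial_{x_j}$ for $j\ge1$. Integration by parts gives
\[
\mathcal T\partial_jv=\widetilde\partial_j\mathcal Tv-i\delta_{j0}\mathcal Rv .
\]
For a coefficient $f$ of $P$, define $\widehat f(X)=f(x,S/\eta-iy)$ by the power series in $S$. By \eqref{ker} we have $\widehat f(X)k_{t+iy}=f(x,t)k_{t+iy}$. Therefore
\[
\mathcal T(fv)=\widehat f\,\mathcal Tv,
\]
with no error term. Applying $\mathcal T$ to \eqref{P}, and summing over repeated indices, we get
\[
\widetilde\partial_j(\widehat g^{jk}\widetilde\partial_kV)+\widehat b^j\widetilde\partial_jV+\widehat aV=\mathcal TPu+i\widetilde\partial_j(\widehat g^{j0}\mathcal Ru)+i\mathcal R(g^{0k}\partial_ku)+i\widehat b^0\mathcal Ru .
\]
The left-hand side defines $\mathbf P$.

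The functions $w\mapsto e^{jk}(x,w/\eta-iy)$, their first derivatives in $X$, and the corresponding functions for $b^j$ and $a$, are bounded by $C\eta$ for $|w|\le2$. So their Taylor coefficients of order $l$ are $O(\eta2^{-l})$. This gives the bounds on the coefficients of $\mathbf P$. The bound for $F$ follows from \eqref{ker} and Cauchy's estimate for $\partial_\zeta k_\zeta$. Clearly $V\in H^1(\tB_2)$. The principal part of $\mathbf P$ is coercive and Lipschitz, so the usual difference quotient and Caccioppoli arguments give $V\in H^2_{loc}$ and (ii).

For $|w|<1$, let $\mathcal P_w=\Delta_X+e^{jk}(x,\bar w/\eta-iy)\widetilde\partial_j\widetilde\partial_k$. This is a scalar operator that satisfies the hypothesis of Lemma \ref{carl}. Let $W$ be as in (iii). Apply the lemma to each $\mathcal H$-component of $W(\cdot,w)$, sum over the components, and integrate with respect to $\mathsf m$. By \eqref{hankel}, at almost every $X$,
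\[
\|\mathbf PW-\mathcal P_wW\|_{\mathcal H\otimes L^2(\mathsf m)}\le C\eta\big(\tau^{-1/2}\|D^2W\|+\|DW\|+\|W\|\big).
\]
This error is absorbed by the left-hand side of \eqref{C} when $\eta\le c\alpha$. A translation gives the last assertion.
\end{proof}

\subsection{Sets without low time frequencies}

We use Ehrenpreis cutoffs. Given a smooth cutoff, a number $\delta>0$ and an integer $k\ge1$, convolve the cutoff in $t$ with $k$ copies of the normalized characteristic function of $[-\delta/2k,\delta/2k]$. The support grows by at most $\delta/2$, no $C^m$ norm increases, and partitions of unity are preserved. The new function $\chi$ satisfies $|\partial_t^j\chi|\le(2k/\delta)^j$ for $j\le k$.

If $I$ is an interval and $\psi\in H_0^k(I)$, then
\begin{equation}\label{poinc}
\|\psi^{(k-j)}\|_{L^2}\le\frac{|I|^j}{j!}\|\psi^{(k)}\|_{L^2},\qquad0\le j\le k .
\end{equation}
Hence, by the Leibniz rule, if $|\chi^{(j)}|\le(C_0k)^j$ on $I$ for $j\le k$, then
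\begin{equation}\label{mult}
\|(\chi\psi)^{(k)}\|_{L^2}\le e^{k|I|}(1+C_0)^k\|\psi^{(k)}\|_{L^2}.
\end{equation}

Theorem \ref{main} will be proved by contradiction. For this purpose we fix a sequence of admissible operators $P=P_\nu$ whose principal matrices converge uniformly on $Q$ to an admissible $g$. We also fix $u=u_\nu$, $r=r_\nu\le1/2$ and $N=N_\nu\to\infty$ such that
\begin{equation}\label{seq}
\|u\|_{H^1(Q)}\le1,\qquad\|u\|_{L^2(B_r\times J)}+\|Pu\|_{L^2(Q)}\le r^N .
\end{equation}
We omit the index $\nu$. Constants are independent of $\nu$, and inequalities are asserted for large $\nu$.

Call an open set $\mathcal O\subset Q$ \emph{quiet} if for each compact $K\subset\mathcal O$ there is $C$ such that
\begin{equation}\label{quiet}
\Big|\iint u\psi\Big|\le\Big(\frac CN\Big)^k\|\partial_t^k\psi\|_{L^2}
\end{equation}
for all $k\ge1$ and all smooth $\psi$ supported in $K$. This notion is invariant under \eqref{normal}. We write $\Pi_R$ for the Fourier projection onto time frequencies $|\omega|\le R$.

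\begin{lem}\label{qlem}
\begin{itemize}
\item[(a)] A union of quiet sets is quiet. So there is a largest quiet set $\mathcal O_*$.
\item[(b)] The set $\mathcal O$ is quiet if, for some $c,C>0$ and all $\psi\in C_c^\infty(\mathcal O)$,
\[
\Big|\iint u\psi\Big|\le Ce^{-cN}\|\psi\|_{L^2}+C\|(1-\Pi_{cN})\psi\|_{L^2}.
\]
\item[(c)] Let $K$ be compact and let $K'\subset\mathcal O_*$ be a compact neighborhood of $K$. There are $c>0$ and cutoffs $0\le\chi\le1$, equal to $1$ on $K$, supported in $K'$ and bounded in every $C^m$, such that with $k=\lceil cN\rceil$,
\[
\Big|\iint u\chi\psi\Big|\le e^{-k}\max_{j\le k}k^{-j}\|\partial_t^j\psi\|_{L^2(K')}
\]
whenever the right-hand side is finite.
\end{itemize}
\end{lem}

\begin{proof}
For (a), use an Ehrenpreis partition of unity of order $k$ and \eqref{mult}. For (b), use \eqref{poinc}, the inequality $e^{-cN}\le k!\,(cN)^{-k}$, and Plancherel's theorem. For (c), take an Ehrenpreis cutoff of order $k$. By density, \eqref{quiet} applies to $\chi\psi$. The Leibniz rule then gives the stated bound with $(Ck/N)^k$ in place of $e^{-k}$, where $C$ does not depend on $c$. It remains to choose $c$ small.
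\end{proof}

\subsection{A neighborhood of the segment}

For an integer $N$ and an interval $I$, put
\[
[v]_I=\sup\Big\{\Big|\int v\psi\,dt\Big|:\ \psi\in H^N_0(I),\ \|\psi^{(N)}\|_{L^2}\le N^N\Big\},
\]
\[
\mathcal M(\rho,I)^2=\frac1\rho\int_{B_\rho}[u(x,\cdot)]_I^2\,dx .
\]

\begin{lem}\label{step}
There are $\rho_*>0$ and $C_*$, depending only on $n,T,\lambda,\Lambda,\sigma$, with the following property. Let $N\ge8$ be an integer, $N/4\le\tau\le N/2$, $\rho\le\rho_*$ and $L=\log(1/\rho)$. Let $I\subset J$ be an interval, and let $I'$ be obtained by removing a length $1/L$ at each end. If $P$ is admissible and
\[
\|u\|_{H^1(Q)}\le1,\qquad\|Pu\|_{L^2(Q)}\le\rho^N,\qquad\mathcal M(\rho,I)\le\rho^\tau,
\]
then $\mathcal M(\sqrt\rho,I')\le L^{C_*N}\rho^{\tau/2}$.
\end{lem}

\begin{proof}
Put $\alpha=L^{-2}$, $\eta=c\alpha$ and $\delta=c\eta^2$, with $c$ small and fixed. In this proof $\lesssim$ denotes an inequality up to a factor $L^{CN}$. In particular, factors $(C/\delta)^{CN}$ may be dropped.

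Fix $t_0\in I'$, and let $u'$ be $u$ in normal coordinates at $(0,t_0)$. We denote these coordinates again by $(x,t)$. If $\rho_*$ is small, the operator is $\eta$-flat and $B_{4\rho}\times(-3,3)$ corresponds to a subset of the original cylinder $B_\rho\times I$. For fixed $x$ the change of time is affine, with slope comparable to $\delta$. Hence
\begin{equation}\label{data}
\|m\|_{L^2}\lesssim1,\qquad\|m_0\|_{L^2}\lesssim\rho^N,\qquad\int_{B_{4\rho}}[u'(x,\cdot)]^2_{(-3,3)}dx\lesssim\rho^{2\tau+1}.
\end{equation}

\emph{The kernel.} Bernstein's inequality gives $|p(i)|\le(1+\sqrt2)^N\max_{[-1,1]}|p|$ for polynomials $p$ of degree at most $N$. By the Hahn--Banach theorem there is a complex measure $\varrho$ on $[-1,1]$, of total variation at most $3^N$, such that $\int p\,d\varrho=p(i)$ for all these polynomials. For $\psi\in H_0^N(-1,1)$ with $\|\psi^{(N)}\|_{L^2}\le N^N$, extended by zero, put
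\[
\widetilde\psi(t,y)=\int\psi(t+y\xi)\,d\varrho(\xi).
\]
Then $\widetilde\psi(t,0)=\psi(t)$, and
\[
\mathcal D\widetilde\psi=\int(\xi-i)\psi'(t+y\xi)\,d\varrho,\qquad\partial_y\mathcal D\widetilde\psi=\int\xi(\xi-i)\psi''(t+y\xi)\,d\varrho .
\]
Expand $\psi'$ and $\psi''$ at $t$, with remainders involving $\psi^{(N-1)}$. The polynomial parts integrate to zero, and $\|\psi^{(N-1)}\|_\infty\le2N^N$. Therefore, for $|y|\le2$,
\[
|\widetilde\psi|\le C^N,\qquad|\mathcal D\widetilde\psi|+|\partial_y\mathcal D\widetilde\psi|\le C^N|y|^{N-3}.
\]
Let $\mathcal H$ be the dual of $H_0^N(-1,1)$ with the norm $N^{-N}\|\psi^{(N)}\|_{L^2}$. Let $\Psi(t,y)\in\mathcal H$ be the functional $\psi\mapsto\widetilde\psi(t,y)$, and define $V$ by \eqref{V} with $u'$ in place of $u$. Then
\begin{equation}\label{VF}
\|V(X)\|\lesssim m(x),\qquad\|F(X)\|\lesssim m(x)|y|^{N-3}+m_0(x),
\end{equation}
\begin{equation}\label{two}
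[u'(x,\cdot)]_{(-1,1)}\le\|V(x,0)\|,\qquad\|V(x,y)\|\lesssim[u'(x,\cdot)]_{(-3,3)} .
\end{equation}
The first inequality in \eqref{two} follows by evaluating at $w=0$. For the second, write
\[
\|V(x,y)\|^2=\sum_j\sup_\psi\Big|\int u'(x,t)\,\widetilde\psi(t,y)f_j(\eta(t+iy))\,dt\Big|^2 .
\]
We have $\widetilde\psi(\cdot,y)\in H_0^N(-3,3)$ and $\|\partial_t^N\widetilde\psi\|_{L^2}\le(3N)^N$. By Cauchy's estimates and \eqref{mult}, the $j$-th term is at most $C^N|f_j(6\eta)|^2[u'(x,\cdot)]^2_{(-3,3)}$. Now sum over $j$ using \eqref{ker}.

\emph{The Carleman step.} Since $\tau\le N/2$, it follows from \eqref{data}--\eqref{two} and Proposition \ref{system}(ii) that
\begin{equation}\label{inner}
\int_{\tB_{2\rho}}\big(\|V\|^2+\rho^2\|\nabla V\|^2\big)\lesssim\rho^{2\tau+2},
\end{equation}
\[
\int_{\tB_1}\big(\|V\|^2+\|\nabla V\|^2\big)\lesssim1,\qquad\int_{\rho<|X|<1}|X|^{2-2\tau}\|F\|^2\lesssim1 .
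\]
On the annulus $\rho<|X|<1$ we have $|\ell|<1/(2\alpha)$ and $\alpha\ell^2\le1$. Thus $|X|^{-\tau}\le e^\varphi\le e^{\tau}|X|^{-\tau}$ there. Multiply $V$ by a standard radial cutoff, supported in this annulus and equal to $1$ for $2\rho\le|X|\le1/2$, and apply Proposition \ref{system}(iii). The three bounds above control the right-hand side, so
\[
\int_{2\rho<|X|<1/2}|X|^{-2\tau-2}\big(\|V\|^2+|X|^2\|\nabla V\|^2\big)\lesssim1 .
\]
Let $R=L^5\sqrt\rho$, which is less than $1/4$ if $\rho_*$ is small. Combining the last estimate with \eqref{inner}, the trace inequality and \eqref{two}, we get
\[
\int_{B_R}[u'(x,\cdot)]^2_{(-1,1)}dx\le\frac CR\int_{\tB_{2R}}\big(\|V\|^2+R^2\|\nabla V\|^2\big)\lesssim R^{2\tau+1}\lesssim\rho^{\tau+1/2}.
\]

Since $\delta$ is comparable to $L^{-4}$, the set $B_R\times(-1,1)$ contains the original cylinder $B_{\sqrt\rho}\times I_{t_0}$, where $I_{t_0}=(t_0-c'\delta,t_0+c'\delta)$ and $c'$ is fixed. Hence $\mathcal M(\sqrt\rho,I_{t_0})\lesssim\rho^{\tau/2}$. Cover $I'$ by $O(1/\delta)$ such intervals, and use an Ehrenpreis partition of unity of order $N$ at scale $\delta$. By \eqref{mult} this costs a factor $(C/\delta)^{N+1}$, and the lemma follows.
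\end{proof}

\begin{prop}\label{axis}
$\{0\}\times J\subset\mathcal O_*$.
\end{prop}

\begin{proof}
Fix intervals $J_1\Subset J_2\Subset J$. Below we decrease $\rho_*$ in terms of these intervals and of the structural constants. Replace $r$ by $\min(r,\rho_*)$ and $N$ by $\lfloor N\log2/\log(1/\rho_*)\rfloor$. This preserves \eqref{seq}, and does not change which sets are quiet. By \eqref{poinc},
\[
\mathcal M(r,J)\le r^{-1/2}e^{2TN}r^N\le r^{N/2}.
\]

Start from $\rho_0=r$ and $\tau_0=N/2$, and apply Lemma \ref{step} as long as $\rho_j\le\rho_*$. With $L_j=\log(1/\rho_j)$, we pass at each step to
\[
\rho_{j+1}=\sqrt{\rho_j},\qquad\tau_{j+1}=\tau_j-2C_*N\,\frac{\log L_j}{L_j}.
\]
The numbers $L_j$ that occur form a geometric progression of ratio $1/2$, and all are at least $L_*=\log(1/\rho_*)$. Hence
\[
\sum_j\frac1{L_j}\le\frac2{L_*},\qquad\sum_j\frac{\log L_j}{L_j}\le C\,\frac{\log L_*}{L_*},
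\]
whatever the number of steps. If $\rho_*$ is small, all the exponents $\tau_j$ are at least $N/4$ and all the time intervals contain $J_2$. We end with $\mathcal M(\rho,J_2)\le\rho^{N/4}$ for some $\rho\in(\rho_*,\sqrt{\rho_*}]$. Consequently, for $\psi$ supported in $B_{\rho_*}\times J_2$,
\begin{equation}\label{end}
\Big|\iint u\psi\Big|\le\rho_*^{N/8}N^{-N}\|\partial_t^N\psi\|_{L^2}.
\end{equation}

Let $\chi(t)$ be an Ehrenpreis cutoff of order $N$, equal to $1$ on $J_1$ and supported in $J_2$. For $\psi\in C_c^\infty(B_{\rho_*}\times J_1)$, write $\psi=\chi\Pi_N\psi+\chi(1-\Pi_N)\psi$. We have $\|\partial_t^N(\chi\Pi_N\psi)\|_{L^2}\le(C_1N)^N\|\psi\|_{L^2}$, where $C_1$ depends only on $J_1$ and $J_2$. We may require $C_1\rho_*^{1/8}\le1/e$. Then \eqref{end} gives
\[
\Big|\iint u\psi\Big|\le e^{-N}\|\psi\|_{L^2}+\|(1-\Pi_N)\psi\|_{L^2},
\]
and Lemma \ref{qlem}(b) applies.
\end{proof}

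\subsection{Propagation across timelike hypersurfaces}\label{across}

\begin{prop}\label{cross}
Let $\phi$ be a real $C^1$ function near $p\in Q$, with $\phi(p)=0$ and $d\phi(p)$ spacelike for $g$. If $\{\phi<0\}\subset\mathcal O_*$ near $p$, then $p\in\mathcal O_*$.
\end{prop}

\begin{proof}
\emph{Step 1: choice of the weight.} Use normal coordinates for $g$ at $p$, in which $d\phi(p)$ is a positive multiple of $dx_1+v\,dt$ with $0\le v<1$. The scale $\delta$ is fixed below. Choose $\kappa\in(1,2)$ and $\alpha\in(0,1/2)$ with $\kappa(1+2\alpha)v^2\le1$. Put $t_*=\kappa v$, so that $0\le t_*<\sqrt2$, and
\[
\Theta(X)=\kappa\Big(\ell-\frac\alpha2\ell^2\Big),\quad\ell=\log|X+e_1|,\qquad h(t,y)=\frac{y^2-t^2}2-t_*t .
\]
With $\xi=x_1+vt$ and $X'=(x_2,\dots,x_n,y)$, Taylor's formula gives
\[
\Theta-h=\kappa\xi+\tfrac12\big(\kappa|X'|^2-y^2+t^2-\kappa(1+\alpha)x_1^2\big)+O(|X|^3).
\]
Since $x_1^2\le v^2t^2+2|\xi||x_1|$, we have $\kappa(1+2\alpha)x_1^2\le t^2+8|\xi||x_1|$. It follows that there are $c_1\in(0,1)$ and $\rho\in(0,1/16)$ such that, for $|X|\le4\rho$,
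\begin{equation}\label{gap}
\Theta-h\ge c_1|X|^2-3\max(-\xi,0)\ \text{ for all }t,\qquad\Theta-h\ge1\ \text{ for }|t|\ge6 .
\end{equation}

Next choose $\eta\le c\alpha$ and $\gamma>0$, with $\eta^2$ and $\gamma$ small compared with $c_1\rho^2$. Then fix $\delta$ so small that the rescaled operators are $\eta$-flat for large $\nu$, and that $\phi<0$ on
\[
K=\{|x|\le1,\ |t|\le6,\ \xi\le-\gamma\}.
\]
If $v>0$, we also require $\phi<0$ on $\{0\}\times[-6,0)$. Thus these sets lie in $\mathcal O_*$.

Let $\mu=c_2N$. The constant $c_2>0$ is chosen last, and is sufficiently small. The constants $c_3,c_4,c_5,\rho_1,\rho_2$ below do not depend on it.

We shall use the following consequence of Lemma \ref{qlem}(c). Let $\chi$ be the cutoff attached to a compact subset of $\mathcal O_*\cap\{|t|<7\}$, supported in $\{|t|<7\}$. Let $\Phi$ be a holomorphic function on $\{|z|<9\}$ with values in a Hilbert space, bounded by $e^{C_0\mu}$. Then, by duality and Cauchy's estimates,
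\begin{equation}\label{negl}
\Big\|\int u\chi\Phi\,dt\Big\|_{L^2_x}\le Ce^{C_0\mu-cN}\le e^{-C_0\mu}
\end{equation}
if $c_2$ is small in terms of $C_0$ and of the compact set.

\emph{Step 2: an exponential gain near $z=-t_*$.} Fix $\chi_0\in C_c^\infty(-8,8)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[-7,7]$. Define $V$ by \eqref{V}, with $\mathcal H=\mathbb C$, $\tau=\kappa\mu$ and
\[
\Psi=\chi_0(t)e^{-\mu(\zeta^2/2+t_*\zeta)},\qquad\zeta=t+iy .
\]
Then $|\Psi|\le e^{\mu h}$, and the Carleman weight centered at $-e_1$ is $e^\varphi=e^{-\mu\Theta}$.

Split $\chi_0=\chi+(\chi_0-\chi)$, where $\chi$ is attached to $K$. The first part of $V$ is controlled by \eqref{negl} for each $y$. In the second part we have $\xi\ge-\gamma$ or $|t|\ge6$, so \eqref{gap} and \eqref{ker} apply. By the choice of $\eta$ and $\gamma$,
\[
\|e^{-\mu\Theta}V\|_{L^2(\rho<|X|<4\rho)}\le Ce^{(C\eta^2+3\gamma-c_1\rho^2)\mu}+Ce^{-\mu}\le Ce^{-c_1\rho^2\mu/2}.
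\]
The function $\mathcal D\Psi$ is supported in $|t|\ge7$, and $\|m_0\|_{L^2}\le C2^{-N}$. Hence Proposition \ref{system}(i) and \eqref{gap} give
\[
\|e^{-\mu\Theta}F\|_{L^2(\tB_{4\rho})}\le e^{-\mu/2}.
\]
Proposition \ref{system}(ii), applied on balls of radius $1/\mu$, then gives
\[
\|e^{-\mu\Theta}\nabla V\|_{L^2(2\rho<|X|<3\rho)}\le C\mu e^{-c_1\rho^2\mu/2}.
\]
Multiply $V$ by a cutoff equal to $1$ on $\tB_{2\rho}$ and supported in $\tB_{3\rho}$, and apply Proposition \ref{system}(iii). We find
\[
\big\|e^{-\mu\Theta}(\|V\|+\|\nabla V\|)\big\|_{L^2(\tB_{2\rho})}\le C\mu e^{-c_1\rho^2\mu/2}.
\]
Since $\Theta(0)=0$, the trace inequality on a smaller ball gives $\|V(\cdot,0)\|_{L^2(B_{\rho_1})}\le e^{-2c_3\mu}$ for some $\rho_1,c_3>0$.

Now consider the function, entire in $z$,
\[
U(x,z)=\int u(x,t)\chi_0(t)e^{\mu(zt-t^2/2)}dt .
\]
By \eqref{ker}, $U(x,z)$ is the value at $w=0$ of $e^{\mu(z+t_*)S/\eta}V(x,0)$. As $\|S\|\le1$, we obtain
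\begin{equation}\label{gain}
\|U(\cdot,z)\|_{L^2(B_{\rho_1})}\le e^{-c_3\mu}\quad\text{for }|z+t_*|\le c_3\eta .
\end{equation}

\emph{Step 3: an exponential gain near $z=0$.} We claim that, for some $\rho_2,c_5\in(0,1)$,
\begin{equation}\label{gain0}
\|U(\cdot,z)\|_{L^2(B_{\rho_2})}\le e^{-c_5\mu}\quad\text{for }|z|\le c_5 .
\end{equation}
If $v=0$ this follows from \eqref{gain}. Let $v>0$. We may assume $c_3\eta<t_*$.

For $0<\vartheta<1/10$, choose $\rho_2\le\rho_1$ with $\overline B_{\rho_2}\times[-6,-\vartheta^2]\subset\mathcal O_*$. On the disc $|z+t_*|\le t_*+\vartheta$ we have $-3\le\operatorname{Re}z\le\vartheta$. Hence $t\operatorname{Re}z-t^2/2\le3\vartheta^2$ whenever $t\ge-\vartheta^2$ or $t\le-6$. Splitting $\chi_0$ as before and using \eqref{negl}, we get
\[
\|U(\cdot,z)\|_{L^2(B_{\rho_2})}\le Ce^{3\vartheta^2\mu}\quad\text{for }|z+t_*|\le t_*+\vartheta .
\]
Apply Hadamard's three circles theorem with center $-t_*$ and radii $c_3\eta$, $t_*+\vartheta/2$ and $t_*+\vartheta$. Together with \eqref{gain} it gives
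\[
\|U(\cdot,z)\|_{L^2(B_{\rho_2})}\le Ce^{(3\vartheta^2-c_4\vartheta)\mu}\quad\text{for }|z+t_*|\le t_*+\vartheta/2,
\]
with $c_4>0$ independent of $\vartheta$. Fixing $\vartheta<c_4/6$ proves \eqref{gain0}.

\emph{Step 4: conclusion.} The transform
\[
\mathcal Gf(t',\omega)=(\mu/\pi)^{1/4}(2\pi)^{-1/2}\int f(t)e^{-\mu(t-t')^2/2-i\omega t}dt
\]
is an isometry from $L^2(\R)$ into $L^2(\R^2)$. The two marginals of $|\mathcal Gf|^2$ are the convolutions of $|f|^2$ and $|\widehat f|^2$ with Gaussian densities of variances $1/(2\mu)$ and $\mu/2$.

Put $c_6=c_5/4$ and $\mathcal Q=\{|t'|\le2c_6,\ |\omega|\le2c_6\mu\}$. Since $|\mathcal G(\chi_0u)|\le\mu^{1/4}|U(x,t'-i\omega/\mu)|$, \eqref{gain0} gives
\[
\|\mathcal G(\chi_0u)\|_{L^2(B_{\rho_2}\times\mathcal Q)}\le C\mu e^{-c_5\mu}.
\]
If $\psi\in C_c^\infty(B_{\rho_2}\times(-c_6,c_6))$, the description of the marginals gives
\[
\|\mathcal G\overline\psi\|_{L^2(B_{\rho_2}\times(\R^2\setminus\mathcal Q))}\le Ce^{-c_6^2\mu/2}\|\psi\|_{L^2}+\|(1-\Pi_{c_6\mu})\psi\|_{L^2}.
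\]
Finally $\iint u\psi=\langle\mathcal G(\chi_0u),\mathcal G\overline\psi\rangle$. Splitting this product into the parts over $\mathcal Q$ and over its complement, we obtain the hypothesis of Lemma \ref{qlem}(b) in a neighborhood of $p$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We first show that
\begin{equation}\label{env}
\E(g)\subset\mathcal O_* .
\end{equation}
Let $\gamma_\beta$ be a family as in the definition of $\E(g)$, and consider the tubes
\[
\Gamma_\beta=\{(x,t):\ |x-\gamma_\beta(t)|\le\delta,\ |t|\le T'\}.
\]
For small $\delta$ they lie in $Q$, and $\Gamma_0\subset\mathcal O_*$ by Proposition \ref{axis}.

Suppose that some tube is not contained in $\mathcal O_*$. By compactness there is a least such $\beta>0$. Take $p\in\Gamma_\beta\setminus\mathcal O_*$. The two ends of $\Gamma_\beta$ lie in $\Gamma_0$, so $p$ is not on them. The points of $\Gamma_\beta$ where $\phi=|x-\gamma_\beta(t)|-\delta$ is negative belong to earlier tubes, hence to $\mathcal O_*$. Therefore $\phi(p)=0$. The covector $d\phi(p)$ is nonzero and annihilates the timelike tangent of the curve, so it is spacelike. Proposition \ref{cross} gives $p\in\mathcal O_*$, a contradiction. This proves \eqref{env}.

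Now normalize $H=1$, so that $\varepsilon=r^N$ by \eqref{N}. Suppose that (a) or (b) fails for every constant, with $g$ ranging over a set as in the statement. Then there is a sequence satisfying \eqref{seq} for which the quantity to be estimated exceeds $\nu N_\nu^{-s}$. This quantity is at most $1$, so $N_\nu\to\infty$. By the Arzel\`a--Ascoli theorem we may assume that the principal matrices converge uniformly to some $g$ in the given set. Then $K\subset\E(g)\subset\mathcal O_*$.

Let $\chi$ and $k=\lceil cN\rceil$ be given by Lemma \ref{qlem}(c). Testing with functions whose time frequencies lie in $[-k,k]$, we get
\begin{equation}\label{low}
\|\Pi_k(\chi u)\|_{L^2}\le e^{-k}.
\end{equation}
In case (a) it follows that
\[
\|u\|_{L^2(K)}\le e^{-k}+Ck^{-s}\|\chi u\|_{H^s(\R;L^2)}\le CN^{-s}.
\]
In case (b), take a Schwartz function $f$ whose Fourier multiplier is supported in $[-1,1]$ and equals $1$ near $0$, and put $f_{(k)}(t)=kf(kt)$. By \eqref{low} and by Taylor's formula, for every $t$,
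\[
\|(\chi u*f_{(k)})(\cdot,t)\|_{L^2}\le Ck^{1/2}e^{-k},\qquad\|(\chi u-\chi u*f_{(k)})(\cdot,t)\|_{L^2}\le Ck^{-s}.
\]
So $\sup_t\|u(\cdot,t)\|_{L^2(K_t)}\le CN^{-s}$. In both cases we have reached a contradiction. \qed

\subsection{Proof of Corollary \ref{slice} and Theorem \ref{bdry}}

\begin{proof}[Proof of Corollary \ref{slice}]
We begin with the reduction used in \cite{Ve1}. Extend $u(\cdot,0)$ to a function $u_0\in H^2(B_2)$ with compact support and norm at most $CH$. Let $\widetilde u$ solve \eqref{static} in $B_2\times\R$, with zero Dirichlet condition and initial data $(u_0,0)$. Conservation of energy for $\widetilde u$ and $\partial_t\widetilde u$ gives
\[
\sup_t\big(\|\widetilde u\|_{H^1(B_2)}+\|\partial_t\widetilde u\|_{L^2(B_2)}+\|\partial_t^2\widetilde u\|_{L^2(B_2)}\big)\le CH .
\]
The speed of propagation is at most $1/\lambda$. Hence $\widetilde u(x,t)=\frac12(u(x,t)+u(x,-t))$ for $|x|+|t|/\lambda<1$.

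Choose $r_1\le1/2$ with $s_0<\lambda^2(1-r_1)$. Put $T=\lambda(1-r_1)$ and $r'=\min(r,r_1)$. Then $\|\widetilde u\|_{L^2(B_{r'}\times J)}\le2\varepsilon$ and $\log(1/r')\le C\log(1/r)$. Since $d(x)\le|x|/\lambda$, formula \eqref{cone} shows that $K=\overline B_{s_0}\times\{0\}$ lies in $\E$ for every pair $(q,A)$ allowed in the statement. These pairs form a closed set. Apply Theorem \ref{main}(b) to $\widetilde u$, with $\Omega=B_2$, $s=2$, and $r',CH,C\varepsilon$ in place of $r,H,\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bdry}]
We use the following result of \cite{AE}, as recalled in \cite[Section 3.2]{Ve1}. There is a $C^{1,1}$ diffeomorphism $\Phi$ from a ball $B_\rho$ onto a neighborhood of $0$, with $\Phi(0)=0$, which maps $B_\rho\cap\{y_n>0\}$ onto the part of that neighborhood lying in $D_1$. Moreover the matrix
\[
\overline A=|\det D\Phi|\,(D\Phi)^{-1}(A\circ\Phi)(D\Phi)^{-T}
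\]
is Lipschitz and elliptic, and $\overline a^{\,nk}=0$ on $\{y_n=0\}$ for $k<n$. All the bounds depend only on $n,\lambda,\Lambda$ and $\|\phi\|_{C^{1,1}}$.

Extend $u(\Phi(y),t)$ across $y_n=0$, as an odd function in the Dirichlet case and as an even function in the conormal case. Extend the entries $\overline a^{\,nk}=\overline a^{\,kn}$ with $k<n$, and the coefficient of $\partial_{y_n}$, as odd functions. Extend the other coefficients as even functions. The principal part remains Lipschitz. Since $\Phi$ does not depend on $t$, analyticity in time is preserved. So the reflected function solves an admissible equation in $B_\rho\times J$, with a reflected right-hand side.

The norms in the hypotheses change by bounded factors, and $r$ is replaced by $r/C$. Curves of sufficiently small speed are timelike, so the envelope contains $\overline B_{\rho'}\times[-T/2,T/2]$ for some $\rho'$ depending only on the structural constants. After a dilation, Theorem \ref{main} and Corollary \ref{slice} give (i) and (ii).
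\end{proof}

\section{Concluding remarks: sharpness}\label{remarks}

\begin{rem}[the modulus of continuity]
The following version of John's example \cite{Jo} shows that the bound $HN^{-s}$ is optimal, jointly in $r$ and $\varepsilon$. Let $P=\Delta-\partial_t^2$ and $\Omega=B_1$, and suppose that $K\supset\overline B_\rho\times[-\rho,\rho]$. Let $(\varrho,\vartheta)$ be polar coordinates in the $(x_1,x_2)$ plane, and put $\omega=4k/\rho$. The functions
\[
u_k=J_k(\omega\varrho)e^{ik\vartheta}\cos\omega t
\]
solve $Pu_k=0$, where $J_k$ is the Bessel function of order $k$.

For fixed $R\ge\rho/2$ and a fixed integer $l$, Lommel's formula and Debye's asymptotics \cite{Wa} give, as $k\to\infty$,
\[
\int_0^RJ_{k+l}(\omega\varrho)^2\varrho\,d\varrho=\frac{R^2}2\Big[J_{k+l}'(\omega R)^2+\Big(1-\frac{(k+l)^2}{\omega^2R^2}\Big)J_{k+l}(\omega R)^2\Big]\asymp\frac1k .
\]
The operators $\partial_1\pm i\partial_2$ change the index by one and multiply by $\mp\omega$. So the a priori bounds of Theorem \ref{main} hold with $H=Ck^{s-1/2}$, while $\|u_k\|_{L^2(K)}$ and $\|u_k(\cdot,0)\|_{L^2(B_\rho)}$ are at least $ck^{-1/2}$.

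On $B_r$ we have $|u_k|\le(\omega r/2)^k/k!\le r^{k/2}$ whenever $r\le(\rho/2e)^2$. We may therefore take $\varepsilon=Hr^{k/2}$, that is, $N=k/2$. For all these radii and all large $k$, the left-hand sides in Theorem \ref{main} are at least $cHN^{-s}$. Since $\|u_k(\cdot,0)\|_{H^2(B_1)}\le Ck^{3/2}$, the same functions show that the exponent $2$ in Corollary \ref{slice} cannot be increased.
\end{rem}

\begin{rem}[the region and the analyticity]
The set $\E$ cannot be enlarged in general. For $P=\Delta-\partial_t^2$, let $t_0\ge0$ and $|x_0|+t_0>T$. Take a bump function $f$ concentrated near $|x_0|+t_0$. The plane wave $f(t+x\cdot x_0/|x_0|)$ vanishes on $B_r\times J$ for small $r$, but not at $(x_0,t_0)$.

Analyticity in time cannot be replaced by smoothness. By \cite{AB}, unique continuation across a timelike hyperplane already fails for the wave operator with a suitable smooth complex potential.
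\end{rem}

\begin{rem}[what is not proved]
We do not estimate the growth of the constant as $K$ approaches $\partial\E$; see \cite{FO} for that question in the flat case with fixed $r$. Also, Theorem \ref{bdry} allows time dependence only in $g^{00}$ and in the lower order terms, because the change of variables used for the reflection must not depend on $t$.
\end{rem}

\end{document}
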